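\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PSP}{\mathrm{PSP}}
\newcommand{\OGD}{\mathrm{OGD}}
\newcommand{\ODD}{\mathrm{ODD}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\kk}{{}^{\kappa}\kappa}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
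\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Perfect set and open graph dichotomies]{Independence of Perfect Set and Open Graph Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We separate the perfect set property, the open graph dichotomy and its infinite dimensional versions, using one inaccessible cardinal. For uncountable $\kappa=\kappa^{<\kappa}$, the perfect set property for closed subsets of $\kk$ does not imply it for analytic sets. The perfect set property for all definable sets does not imply the open graph dichotomy for closed sets. The open dihypergraph dichotomy in one dimension does not imply it in any larger infinite dimension. We also obtain a model of ZF+DC in which every set of reals has the perfect set property but the open graph dichotomy fails.
\end{abstract}

\maketitle

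\section{Introduction}

The subject of this paper is the hierarchy formed by the perfect set property, the open graph dichotomy of Feng [4] and Todor\v{c}evi\'c, and the open dihypergraph dichotomy of Carroy, Miller and Soukup [1]. All of them are obtained by collapsing an inaccessible cardinal, and the problem is whether the weaker ones imply the stronger ones. We give negative answers, from the same large cardinal.

Throughout, $\kappa$ is an infinite regular cardinal with $\kappa^{<\kappa}=\kappa$. For a cardinal $d$ with $2\le d\le\kappa$, the space ${}^\kappa d$ has the basic open sets $N_s=\{y:s\subseteq y\}$, where $s\in{}^{<\kappa}d$. The set of branches of length $\kappa$ through a tree $T$ is $[T]$. A set is \emph{analytic} if it is the projection of a closed subset of $\kk\times\kk$. It is \emph{definable} if it is definable from a $\kappa$-sequence of ordinals, and \emph{$A$-definable} if $A$ is allowed as a further parameter.

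\begin{definition} Let $X\subseteq\kk$.

$(a)$ $\PSP(X)$ says that $|X|\le\kappa$ or there is a continuous injection from ${}^\kappa2$ into $X$.

$(b)$ $\OGD(X)$ says that for every open graph on $X$, either $X$ is a union of $\kappa$ independent sets, or there is a continuous injection from ${}^\kappa2$ onto a complete subgraph.

$(c)$ A $d$-dihypergraph on $X$ is a set $H\subseteq{}^dX$ of nonconstant sequences. A set $Y\subseteq X$ is independent if $H\cap{}^dY=\emptyset$. $\ODD^d(X)$ says that for every such $H$ which is open in the box topology of ${}^dX$, either $X$ is a union of $\kappa$ independent sets, or there is a continuous $F:{}^\kappa d\to X$ such that $\langle F(y_i):i<d\rangle\in H$ whenever $s\in{}^{<\kappa}d$ and $y_i\in N_{s^\frown i}$ for all $i<d$.
\end{definition}

$\ODD^d(X)$ implies $\OGD(X)$, which is equivalent to $\ODD^2(X)$ and implies $\PSP(X)$; see [9]. The known positive result is the next one. It extends theorems of Solovay [11] and Feng [4] for $\kappa=\omega$, and of Schlicht [8] for the perfect set property.

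\begin{theorem}[Schlicht and Szir\'aki {[9]}] If $\lambda>\kappa$ is inaccessible, then $\Col(\kappa,<\lambda)$ forces $\ODD^d(X)$ for all definable $X$ and all $2\le d<\kappa$. The same holds for $d=\kappa$ if only definable dihypergraphs are considered.
\end{theorem}

This theorem does not tell the properties apart. For background and lists of questions see [6], [7] and [9, Section 7]. As far as we know, it has been open for every uncountable $\kappa$ whether the weakest of them, $\PSP$ for closed sets, implies all the others for analytic sets. We prove the following.

\begin{theorem} Let $\lambda>\kappa$ be inaccessible. For each of the statements below there is a $\kappa$-closed, $\lambda$-c.c.\ forcing which makes $\lambda=\kappa^+$ and adds a set $A\subseteq\kk$ satisfying it.

$(a)$ $\PSP$ holds for all $A$-definable sets, but $\OGD(A)$ fails.

$(b)$ (For a given infinite regular $\theta\le\kappa$.) $\ODD^d$ holds for all $A$-definable sets when $2\le d<\theta$, but $\ODD^d(A)$ fails when $\theta\le d\le\kappa$.

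$(c)$ (For $\kappa>\omega$.) $\PSP$ holds for all closed sets, but $\PSP(A)$ fails.

If $\kappa>\omega$, then $A$ is analytic, and the failures in $(a)$ and $(b)$ also occur for a closed set.
\end{theorem}

\begin{corollary} The following theories are equiconsistent, where $\kappa=\omega$ in $(b)$ and $\kappa=\omega_1$ in $(c)$--$(e)$.

$(a)$ ZFC + there is an inaccessible cardinal.

$(b)$ ZF + DC + $\PSP$ for all sets of reals + $\OGD$ fails for some set of reals.

$(c)$ ZFC + CH + $\PSP$ for closed sets + $\PSP$ fails for an analytic set.

$(d)$ ZFC + CH + $\PSP$ for definable sets + $\OGD$ fails for a closed set.

$(e)$ ZFC + CH + $\OGD$ for definable sets + $\ODD^\omega$ fails for a closed set.
\end{corollary}

\begin{remark} The plan comes from the separation of the higher Kurepa hypotheses by Friedman and Golshani [5]. Alongside the L\'evy collapse they add a large family by small approximations. A closure clause in their conditions leaves the quotients just closed enough for Silver's splitting argument [10] at the smallest scale. We do the same with dimension in place of scale, and our closure clause is Definition 2.1$(iv)$. The new step is to run the splitting argument inside unused members of the family. To reach all definable sets we also use Schlicht's generic tree of generic filters [8], [9].
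\end{remark}

\begin{remark} For $\kappa=\omega$ we do not claim the separation of $\OGD$ from $\ODD^\omega$ as new. Di Prisco and Todor\v{c}evi\'c [3] have a model of $\OGD$ for all sets of reals with a nonprincipal ultrafilter on $\omega$, whereas $\ODD^\omega$ for all sets yields the Baire property. We do not decide whether two finite dimensions can be separated.
\end{remark}

\section{Proof of Theorem 1.3$(a)$ and $(b)$}

We write $p\le q$ if $p$ is stronger than $q$. A poset is \emph{$\kappa$-closed} if descending sequences of length $<\kappa$ have lower bounds; for $\kappa=\omega$ this is no restriction. An order preserving map $\sigma$ is a \emph{projection} if for every $q\le\sigma(p)$ there is $p'\le p$ with $\sigma(p')\le q$. Its \emph{quotient} by a generic filter $G$ on the target is $\sigma^{-1}[G]$.

The forcing depends on a parameter $\theta$, which determines a family $\cI$ of subsets of $\kappa$:
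\begin{itemize}
\item for $(a)$, $\theta=2$ and $\cI$ consists of the singletons and $\{0,1\}$;
\item for $(b)$, $\theta$ is given and $\cI$ consists of the nonempty sets of size $<\theta$;
\item for $(c)$, $\theta=1$ and $\cI$ consists of the singletons.
\end{itemize}
In each case $\cI$ is closed under nonempty subsets.

\begin{definition} A block of height $\alpha<\kappa$ is a pair $(t,c)\in V$ such that:

$(i)$ $t$ is the set of initial segments of the members of a nonempty set $\tp(t)\subseteq{}^\alpha\kappa$;

$(ii)$ $\{i:u^\frown i\in t\}\in\cI$ for all $u\in t$ of length $<\alpha$;

$(iii)$ $c$ is a closed subset of $\alpha+1$, $\alpha\in c$, and $\min c$ is zero or a successor;

$(iv)$ if $\delta$ is a limit point of $c$, then $t$ contains every $u\in{}^\delta\kappa$ whose proper initial segments all lie in $t$.

We let $(t',c')\le(t,c)$ if $t=t'\cap{}^{\le\alpha}\kappa$ and $c=c'\cap(\alpha+1)$.
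\end{definition}

Let $\RR$ be the set of sequences $\langle r_\delta:\delta\le\alpha\rangle$ with $\alpha<\kappa$ and $r_\delta\in{}^\delta\kappa\cup\{*\}$, ordered by end extension. Let $R=\langle R_\delta:\delta<\kappa\rangle$ be $\RR$-generic over $V$. In $V[R]$ define:
\begin{itemize}
\item $\Sb$ is the set of blocks $(t,c)$ such that $R_\delta\notin t$ for all limit points $\delta$ of $c$.
\item $\QQ_J$ is the set of functions $p$ into $\Sb$ with $\dom p\in[J]^{<\kappa}$, ordered coordinatewise. We write $p(\xi)=(t^p_\xi,c^p_\xi)$.
\item $\MM_\mu=\QQ_\mu\times\Col(\kappa,<\mu)$, and $\MM=\MM_\lambda$.
\end{itemize}
A nonempty $p\in\QQ_J$ is \emph{flat} if its blocks have a common height $\hgt(p)$. For conditions in $\MM_\mu$, this notation refers to the first component. Let $G$ be $\MM$-generic over $V[R]$. Our model is $V^*=V[R][G]$.

Suppose that $(t,c)\in\Sb$, and that $t'\in V$ end extends $t$ and satisfies $(i)$ and $(ii)$ for height $\beta$. Then $(t',c\cup\{\beta\})\in\Sb$, since no limit point is added to $c$. We say that this block \emph{prolongs} $(t,c)$. Similarly $(t',\{\gamma,\beta\})\in\Sb$ whenever $\gamma\le\beta$ is zero or a successor. Prolonging by zeros shows that the flat conditions are dense.

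Next let $(t_i,c_i)$ be a descending sequence of blocks whose heights have a supremum $\delta<\kappa$ which is not attained. Let $B$ be the set of $u\in{}^\delta\kappa$ whose proper initial segments all lie in $\bigcup_it_i$. Every node of $\bigcup_it_i$ extends to a member of $B$: go through the closure of the set of heights, using $(i)$ at successor steps and $(iv)$ at limit steps. Hence
\[\Big(B\cup\bigcup_it_i,\ \{\delta\}\cup\bigcup_ic_i\Big)\]
is a block, and it is the greatest lower bound of the sequence. We call it the \emph{limit}. Limits of descending sequences of flat conditions are formed coordinatewise, with unions in the collapse component. If the heights are eventually constant, the limit is just the union of a tail. Otherwise
\[(*)\qquad\text{the limit is a condition iff $R_\delta$ is not a top node of any of its blocks.}\]

\begin{lemma} $\RR*\dot\MM$ has a dense $\kappa$-closed subset, is $\lambda$-c.c., and forces $\lambda=\kappa^+$.
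\end{lemma}

\begin{proof} The conditions $(r,p,b)\in V$ with $p$ flat and $\dom r=\hgt(p)+1$ are dense. A descending sequence of them is bounded by taking limits, and putting $r_\delta=*$ if the supremum $\delta$ of the heights is not attained. We have $|\RR|=\kappa$, and $\MM$ is a product, with supports of size $<\kappa$, of posets of size $<\lambda$. So the $\Delta$-system lemma gives the chain condition. The collapse component gives $\lambda=\kappa^+$.
\end{proof}

Thus $V^*$ has no new sequences of ordinals of length $<\kappa$. In particular the trees constructed below from fewer than $\kappa$ blocks belong to $V$.

A generic filter $k$ on $\QQ_J$ gives trees $T_\xi$ and closed unbounded sets $C_\xi\subseteq\kappa$, for $\xi\in J$. It consists of the conditions whose blocks are initial segments of the pairs $(T_\xi,C_\xi)$, so it is closed under limits. Let $\tr(k)=\{T_\xi:\xi\in J\}$, and use the same notation for filters on $\MM_\mu$. Branches are always computed in $V^*$. Put
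\[A=\bigcup\{[T]:T\in\tr(G)\}.\]

\begin{lemma} Let $\kappa>\omega$. Then $x\in A$ iff $\{\delta:x\res\delta=R_\delta\}$ is nonstationary. Hence $A$ is analytic.
\end{lemma}

\begin{proof} If $x\in[T_\xi]$, then $x\res\delta\ne R_\delta$ at all limit points $\delta$ of $C_\xi$.

Suppose that a condition forces that $\dot x\in\kk\setminus A$ and that $\dot C$ is a club. Below it choose a descending sequence $w_n=(r^n,p_n,b_n)$, $n<\omega$, in the dense set of Lemma 2.2, and nodes $u_n$ of length $\beta_n$, such that $\hgt(p_n)<\beta_n<\hgt(p_{n+1})$ and $w_{n+1}$ forces
\[u_n\subseteq\dot x,\qquad\beta_n\in\dot C,\qquad u_n\notin T_\xi\text{ for all }\xi\in\dom p_n.\]
Let $\delta=\sup_n\beta_n$ and $u=\bigcup_nu_n$. Then $u$ is not a top node of any block of the limit of the $p_n$. So we get a lower bound by putting $r_\delta=u$. It forces $\delta\in\dot C$ and $\dot x\res\delta=R_\delta$.

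Finally, $A$ is the projection of the closed set of pairs $(x,z)$ such that $z$ is strictly increasing and continuous, and $x\res z(i)\ne R_{z(i)}$ for all $i$.
\end{proof}

\begin{lemma} The following hold in $V^*$.

$(a)$ Let $U_i$, $i<\kappa$, be trees such that for each $i$, every $u\in{}^{<\kappa}\kappa$ has an immediate successor outside $U_i$. Then $A\not\subseteq\bigcup_i[U_i]$.

$(b)$ If $2\le d\le\kappa$ and $F:{}^\kappa d\to A$ is continuous, then $F[N_s]\subseteq[T_\xi]$ for some $s$ and $\xi$.
\end{lemma}

\begin{proof} $(a)$ Choose $\gamma<\lambda$ with $\langle U_i:i<\kappa\rangle\in V[R][G\cap\MM_\gamma]$. The pair $(T_\gamma,C_\gamma)$ is generic over this model. A block can be prolonged through any given immediate successor of a top node. So for each $i$, every node of $T_\gamma$ has an extension in $T_\gamma\setminus U_i$. Build a strictly increasing continuous sequence of nodes $u_i\in T_\gamma$ with lengths in $C_\gamma$ and $u_{i+1}\notin U_i$, using $(iv)$ at limits. Its union is as required.

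$(b)$ Write $G=G_0\times K$, where $K$ is the collapse component. The set $E=\{(s,u):F[N_s]\subseteq N_u\}$ belongs to $M=V[R][G_0][K\res\gamma]$ for some $\gamma<\lambda$. If $(b)$ fails, then each of the sets
\[D_\xi=\{s:(s,u)\in E\text{ for some }u\notin T_\xi\}\in M\]
is dense in ${}^{<\kappa}d$. The rest of $K$ provides $y\in{}^\kappa d$ which is generic for ${}^{<\kappa}d$ over $M$. Then $F(y)\notin A$, a contradiction.
\end{proof}

\begin{lemma} If $2\le\theta\le d\le\kappa$, then $\ODD^d(A)$ fails. If $\theta=2$, then $\OGD(A)$ fails. For $\kappa>\omega$ the same is true of a closed set.
\end{lemma}

\begin{proof} Let $H$ consist of the sequences $\langle x_i:i<d\rangle$ in $A$ for which there are a node $u$ and distinct ordinals $n_i\ge2$ with $u^\frown n_i\subseteq x_i$ for all $i$. It is box-open, and for $d=2$ it is a graph. The tree of initial segments of an independent set satisfies the hypothesis of Lemma 2.4$(a)$, so the first alternative of the dichotomy fails. Every $[T_\xi]$ is independent, so by Lemma 2.4$(b)$ the second alternative fails too.

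If $\kappa>\omega$, pull $H$ back to a closed set $Z\subseteq\kk\times\kk\cong\kk$ which projects onto $A$. Either alternative for $Z$ would project to the same alternative for $A$.
\end{proof}

We turn to the positive statements. We use the absorption property of the L\'evy collapse (see [2, Section 14]): if $\CC$ is $\kappa$-closed, $|\CC|<\lambda$ and $\mu<\lambda$, then $\CC\times\Col(\kappa,[\mu,\lambda))$ and $\Col(\kappa,<\lambda)$ have isomorphic Boolean completions.

Separativity of $\CC$ is not needed here. For large $\nu=\nu^{<\kappa}$, the poset $\CC\times\Col(\kappa,\nu)$ adds a map from $\kappa$ onto its generic filter. By closure there is a refining $\kappa$-sequence of maximal antichains which decide the successive values of this map and split $\nu$ ways below every node and every limit branch. They form a tree which is dense in the completion, and whose isomorphism type does not depend on $\CC$.

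\begin{definition} A base is a pair $(W,\cU)$ such that $W$ is an extension of $V[R]$ by a forcing of size $<\lambda$, $\cU\in W$ is a set of trees, and for some $\MM$-generic $G'$ over $W$,
\[V^*=W[G']\qquad\text{and}\qquad A=\bigcup\{[T]:T\in\cU\cup\tr(G')\}.\]
We write $\dot A_\cU$ for the canonical $\MM$-name of this union.
\end{definition}

For example, $(V[R],\emptyset)$ is a base.

\begin{lemma} Let $W\subseteq V^*$ be an extension of $V[R]$ by a forcing of size $<\lambda$, and let $\cU\in W$.

$(a)$ Let $\CC\in W$ be $\kappa$-closed of size $<\lambda$. Then $(W,\cU)$ is a base iff $(W[j],\cU)$ is a base for some $\CC$-generic $j$ over $W$.

$(b)$ Let $J<\lambda$. Then $(W,\cU)$ is a base iff $(W[k],\cU\cup\tr(k))$ is a base for some $\QQ_J$-generic $k$ over $W$.

$(c)$ Let $(W,\cU)$ be a base and $z$ a $\kappa$-sequence of ordinals. There are $\mu\in[\kappa,\lambda)$ and an $\MM_\mu$-generic $g$ over $W$ such that $z\in W[g]$ and $(W[g],\cU\cup\tr(g))$ is a base.

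$(d)$ Let $(W,\cU)$ be a base and $z\in W$. Then $V^*\models\varphi(z,A)$ iff $\MM$ forces $\varphi(z,\dot A_\cU)$ over $W$.
\end{lemma}

\begin{proof} $(a)$ follows from absorption, applied to the collapse component. $(b)$ follows from $\QQ_J\times\QQ_\lambda\cong\QQ_\lambda$, by renaming coordinates. For $(c)$, the chain condition lets us take $g=G'\cap\MM_\mu$ for a large $\mu$; the remaining factor is equivalent to $\MM$ by absorption and renaming. For $(d)$, any two conditions of $\MM$ can be made compatible by a permutation of the coordinates of $\QQ_\lambda$ and an automorphism of the collapse. These maps fix $\dot A_\cU$.
\end{proof}

The next lemma is our form of the splitting argument.

\begin{lemma} Let $(W,\cU)$ be a base, $\kappa\le\mu<\lambda$, $2\le d<\kappa$ and $q^*\in\MM_\mu$. Let $\cD\in W$ be a set of $d$-sequences of conditions with the following property.
\begin{itemize}
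\item[$(\dagger)$] For every flat $q\le q^*$ there is $\langle q_i:i<d\rangle\in\cD$, consisting of flat extensions of $q$ of a common height greater than $\hgt(q)$, such that $\bigcup_{i<d}t^{q_i}_\xi$ satisfies Definition 2.1$(ii)$ for all $\xi\in\dom q$.
\end{itemize}
Then in $V^*$ there are conditions $q_s\le q^*$, for $s\in{}^{<\kappa}d$, such that:

$(a)$ $q_{s'}\le q_s$ if $s\subseteq s'$, and $\langle q_{s^\frown i}:i<d\rangle\in\cD$;

$(b)$ for every $y\in{}^\kappa d$, the set $\{q_{y\res\beta}:\beta<\kappa\}$ generates an $\MM_\mu$-generic filter $g_y$ over $W$, and $(W[g_y],\cU\cup\tr(g_y))$ is a base.
\end{lemma}

The poset $\MM_\mu$ need not be $\kappa$-closed in $W$, because of $(*)$. We get past limit stages by keeping the blocks of $q_s$ inside other generic trees. This needs some notation.

Let $J\ge\mu$ be an ordinal and let $p\in\QQ_J$ be flat. A pair $a=(q,h)$ is \emph{carried} by $p$ if $q\le q^*$ is flat, $h:\dom q\to\mu\cap\dom p$ is injective, and
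\[t^q_\xi\subseteq t^p_{h(\xi)}\quad\text{and}\quad\hgt(q)\in c^p_{h(\xi)}\qquad\text{for all }\xi\in\dom q.\]
Its height is $\hgt(q)$. For pairs carried by $p$, let $(q',h')\le(q,h)$ if $q'\le q$, $h'\supseteq h$, and
\[(**)\qquad\min c^p_{h'(\xi)}>\hgt(q)\quad\text{for all }\xi\in\dom q'\setminus\dom q.\]
This is a partial order, and it is unchanged when $p$ is strengthened. The limit of a descending sequence $(q_i,h_i)$ consists of the limit of the $q_i$ and the union of the $h_i$.

By Lemma 2.7$(b)$, fix a $\QQ_\mu$-generic $k$ over $W$ such that $(W[k],\cU\cup\tr(k))$ is a base. A pair is carried by $k$ if it is carried by some flat member of $k$.

\begin{claim} $(a)$ The limit of a descending sequence of fewer than $\kappa$ pairs carried by $k$ is carried by $k$, and is their greatest lower bound.

$(b)$ If $a$ is carried by $p$, then so is some $a'\le a$ of height $\hgt(p)$.

$(c)$ If $a$ is carried by $p$, then some flat $p'\le p$ carries pairs $(q_i,h_i)\le a$, for $i<d$, of greater height than $a$, with $\langle q_i:i<d\rangle\in\cD$.
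\end{claim}

\begin{proof} $(a)$ We may assume that the supremum $\delta$ of the heights is not attained. Let $(q,h)$ be the limit and $\xi\in\dom q$. Let $(T,C)$ be the pair which $k$ adds at $h(\xi)$. Then $\delta$ is a limit point of $C$. So $t^q_\xi\subseteq T$ by $(iv)$, and $R_\delta\notin T$. By $(*)$, $q$ is a condition, and $(q,h)$ is a lower bound carried by $k$. It is the greatest one, since by $(iii)$ a minimum in $(**)$ cannot equal $\delta$.

$(b)$ Let $a=(q,h)$. Prolong each $q(\xi)$ by taking as top nodes all members of $\tp(t^p_{h(\xi)})$ which extend a member of $\tp(t^q_\xi)$.

$(c)$ By $(b)$ assume that $a=(q,h)$ has height $\alpha=\hgt(p)$. Take $q_i$, $i<d$, of height $\beta$, as in $(\dagger)$. For $\xi\in\dom q$, prolong $p(h(\xi))$ by $\bigcup_it^{q_i}_\xi$ above the nodes of $\tp(t^q_\xi)$, and by zeros above its other top nodes. Prolong the remaining blocks of $p$ by zeros. For each $i$ and each $\xi\in\dom q_i\setminus\dom q$, put the block $(t^{q_i}_\xi,\{\alpha+1,\beta\})$ at an unused coordinate $h_i(\xi)<\mu$. On $\dom q$ let $h_i$ agree with $h$.
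\end{proof}

In $W[k]$, let $\FF$ be the set of functions $e$ such that:
\begin{itemize}
\item $\dom e$ is a subtree of ${}^{<\kappa}d$ of size $<\kappa$, in which each node has either all or none of its immediate successors;
\item the values of $e$ are pairs carried by $k$;
\item if $s$ is not maximal in $\dom e$, then the pairs $e(s^\frown i)$ extend $e(s)$ and have greater height, and their first components form a member of $\cD$;
\item if $s\in\dom e$ has limit length, then $e(s)$ is the limit of the values at the proper initial segments of $s$.
\end{itemize}
Order $\FF$ by reverse inclusion. It is $\kappa$-closed and has size $<\lambda$. By Lemma 2.7$(a)$, fix a generic filter on $\FF$, with union $f$, such that $(W[k][f],\cU\cup\tr(k))$ is a base. By genericity $k$ carries some pair, so Claim 2.9 and density give $\dom f={}^{<\kappa}d$. Let $q_s$ be the first component of $f(s)$. Then Lemma 2.8$(a)$ holds.

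Fix $y\in{}^\kappa d$ in $V^*$. By Lemma 2.7$(c)$, $y$ lies in a further extension $W_1$ of $W[k][f]$ by some $\MM_\nu$, and this extension gives a base. Combine $k$ and the generic on $\QQ_\nu$ into a generic $k^+$ on $\QQ_J$, where $J$ is the ordinal sum $\mu+\nu$. The base is then $(W_1,\cU_1)$, where $\cU_1=\cU\cup\tr(k^+)$.

The model $W_1$ is a generic extension of $W$ by the poset $\LL$ of triples $(p,e,b)$, where $p\in\QQ_J$ is flat, $e$ is as above with all values carried by $p$, and $b\in\Col(\kappa,<\nu)$. Indeed, these triples are dense in the iteration. Let $G_\LL$ be the generic filter, and $\dot y$ a name for $y$.

In $W$, let $\HH$ be the set of $(p,a)$ such that $p\in\QQ_J$ is flat, $a$ is carried by $p$, and both have the same height. Order it coordinatewise. Put
\[G_y=\{(p,a)\in\HH:p\in k^+\text{ and }f(y\res\beta)\le a\text{ for some }\beta<\kappa\}.\]
This set is closed upwards. By Claim 2.9$(a)$ it is closed under limits of descending sequences of length $<\kappa$.

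\begin{claim} $G_y$ is $\HH$-generic over $W$, and $(W[G_y],\cU_1)$ is a base.
\end{claim}

\begin{proof} If $G_y$ is generic, then its first components generate $k^+$, so $\cU_1\in W[G_y]$. By Lemma 2.7$(a)$ it is therefore enough to show that $G_y$ is generic, and that $W_1$ is an extension of $W[G_y]$ by a $\kappa$-closed poset of size $<\lambda$.

{\bf Case 1.} $\kappa=\omega$.

Let $D\in W$ be dense in $\HH$, and let $(p,e,b)\in\LL$. Treat the finitely many maximal nodes $s$ of $\dom e$ one after another, strengthening $p$ each time. By Claim 2.9$(b)$ find $(p',a')\in D$ with $p'\le p$ and $a'\le e(s)$. Then apply Claim 2.9$(c)$ to $a'$, and assign the resulting pairs to the immediate successors of $s$. The condition obtained at the end forces that $G_{\dot y}$ meets $D$, since $\dot y$ passes through one of the nodes $s$. So $G_y$ meets every dense set in $W$.

Given two members of $G_y$, density now gives a third whose height and domains, including the domain of the collapse component, contain theirs. It extends both, since the three first components lie in $k^+$ and the three pairs lie above one $f(y\res n)$. Hence $G_y$ is a generic filter. As $W\subseteq W[G_y]\subseteq W_1$, the model $W_1$ is an extension of $W[G_y]$ by a poset of size $<\lambda$. Closure is vacuous in this case.

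{\bf Case 2.} $\kappa>\omega$.

Call $w=(p,e,b)\in\LL$ \emph{ready} if there is a maximal node $s$ of $\dom e$ such that $w$ forces $s\subseteq\dot y$ and $e(s)$ has height $\hgt(p)$. This $s$ is unique. Put $\sigma(w)=(p,e(s))\in\HH$.

Every member of $G_\LL$ has a ready extension in $G_\LL$. To see this, choose below it a descending sequence $w_n=(p_n,e_n,b_n)$ in $G_\LL$, and nodes $s_n\subseteq y$, such that $s_n$ is longer than $\hgt(p_n)$, $s_n\in\dom e_{n+1}$, and $w_{n+1}$ forces $s_n\subseteq\dot y$. The height of $f(s)$ is always at least the length of $s$. So every node of $\dom e_n$ is shorter than $s_n$, and the heights of the $f(s_n)$ and of the $p_n$ have the same supremum. Take the limit of the $p_n$ and the unions of the $e_n$ and of the $b_n$, and add the node $s=\bigcup_ns_n$ with value $f(s)$. This is a ready condition in $G_\LL$.

It follows that the ready conditions are dense below some member of $G_\LL$. We replace $\LL$ by the set of ready conditions below that member. The map $\sigma$ is order preserving. If $(p',a')\le\sigma(w)$, apply Claim 2.9$(c)$ to $a'$, assign the resulting pairs to the immediate successors of $s$, and extend to a ready $w'$. Then $w'\le w$ and $\sigma(w')\le(p',a')$. So $\sigma$ is a projection. The set $\sigma[G_\LL]$ generates $G_y$, which is therefore generic.

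It remains to see that the quotient is $\kappa$-closed. Let $w_i=(p_i,e_i,b_i)$ be a descending sequence in it, of length $<\kappa$, with associated nodes $s_i$. The limit $(p,a)$ of the $\sigma(w_i)$ is in $G_y$. Let $s=\bigcup_is_i$. If the $s_i$ are eventually constant, then $e_i(s)=a$ for large $i$. Otherwise no $\dom e_i$ contains $s$, because $s_i$ is maximal there. In either case
\[\Big(p,\ \{(s,a)\}\cup\bigcup_ie_i,\ \bigcup_ib_i\Big)\]
is a ready lower bound, and its image is $(p,a)$.
\end{proof}

The trees added at the coordinates of the $q_{y\res\beta}$ lie inside trees of $k^+$. We now cut what remains of the trees of $k^+$ into new generic trees.

A \emph{frame} is a tuple $(p,a,p',\pi)$ such that:
\begin{itemize}
\item $(p,a)\in\HH$, say $a=(q,h)$;
\item $p'\in\QQ_J$, all its blocks have height $\hgt(p)$, and $\pi:\dom p'\to\dom p$;
\item for each $\zeta\in\dom p$, the set $\tp(t^p_\zeta)$ is the disjoint union of the sets $\tp(t^{p'}_\eta)$ with $\pi(\eta)=\zeta$ and, if $\zeta=h(\xi)$ for some $\xi$, the set $\tp(t^q_\xi)$.
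\end{itemize}
Let $(p_1,a_1,p_1',\pi_1)\le(p,a,p',\pi)$ if each component extends the corresponding one and, for all $\eta\in\dom p'$,
\[(\ddagger)\qquad\tp(t^{p_1'}_\eta)=\{u\in\tp(t^{p_1}_{\pi(\eta)}):u\res\hgt(p)\in t^{p'}_\eta\}.\]
Let $\BB\in W$ be the poset of frames. Let $\sigma_0$ send a frame to $(p,a)\in\HH$, and let $\sigma_1$ send it to $(q,p')\in\MM_\mu\times\QQ_J$.

\begin{claim} $\sigma_0$ is onto, both $\sigma_0$ and $\sigma_1$ are projections, and their quotients by $G_y$ and by any generic filter in $V^*$ on $\MM_\mu\times\QQ_J$, respectively, are $\kappa$-closed.
\end{claim}

\begin{proof} Fix a frame $(p,a,p',\pi)$ of height $\alpha$, with $a=(q,h)$.

Let $(p_1,a_1)\le(p,a)$ have height $\beta$, with $a_1=(q_1,h_1)$. Prolong the blocks of $p'$ as $(\ddagger)$ prescribes. Suppose that $h_1(\xi)=\zeta\in\dom p$. Then $\min c^p_\zeta\le\alpha$, so $\xi\in\dom q$ by $(**)$. Hence $\tp(t^{q_1}_\xi)$ lies above $\tp(t^q_\xi)$, and is disjoint from the tops of the prolonged blocks assigned to $\zeta$. For each $\zeta\in\dom p_1$ with top nodes not yet covered, let $t$ be the tree which these nodes generate. Put $(t,\{0,\beta\})$ at an unused coordinate $\eta$ of $p_1'$, and let $\pi_1(\eta)=\zeta$. This gives a stronger frame which $\sigma_0$ sends to $(p_1,a_1)$. The last step alone shows that $\sigma_0$ is onto.

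Next let $(q_1,p_1')\le(q,p')$. We may assume that $q_1$ and $p_1'$ are flat of the same height $\beta>\alpha$. For $\zeta\in\dom p$, prolong $p(\zeta)$ to the union of the trees $t^{p_1'}_\eta$ with $\pi(\eta)=\zeta$ and $t^{q_1}_\xi$ with $h(\xi)=\zeta$. These trees are disjoint from level $\alpha$ on, so $(ii)$ holds. For each new coordinate of $q_1$ or $p_1'$, with tree $t$, put $(t,\{\alpha+1,\beta\})$ at an unused coordinate $\zeta<\mu$ of $p_1$. Send the new coordinate to $\zeta$ by $h_1$ or $\pi_1$. This gives a stronger frame which $\sigma_1$ sends to $(q_1,p_1')$.

Finally consider a descending sequence of fewer than $\kappa$ frames, with heights $\alpha_i$. If the heights are eventually constant, take unions. Otherwise let $\delta=\sup_i\alpha_i$, and let $p,q,h,p',\pi$ now denote the limits of the components. We check the partition requirement. The tops assigned to $\zeta$ are clearly disjoint subsets of $\tp(t^p_\zeta)$. Let $u\in\tp(t^p_\zeta)$. If at some stage $i$ the node $u\res\alpha_i$ lies in a block of $p_i'$, at a coordinate $\eta$ assigned to $\zeta$, then by $(\ddagger)$ this remains true at all later stages. So $u\in\tp(t^{p'}_\eta)$. If there is no such stage, then $\zeta=h(\xi)$ for a unique $\xi$, and $u\in\tp(t^q_\xi)$. This also verifies $(\ddagger)$ for the limit.

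Thus $R_\delta$ is a top node of a block of $p$ iff it is a top node of a block of $q$ or $p'$. If the sequence lies in one of the two quotients, then the limit on that side is a condition in the generic filter. By $(*)$ the limit on the other side is a condition too. So the limit is a frame, and is a lower bound in the quotient.
\end{proof}

We can now finish the proof of Lemma 2.8. By Claims 2.10 and 2.11 and Lemma 2.7$(a)$, there is a $\BB$-generic $G_\BB$ over $W$ which projects to $G_y$, such that $(W[G_\BB],\cU_1)$ is a base. Let $g\times k'$ be the generic filter on $\MM_\mu\times\QQ_J$ induced by $\sigma_1$. Every member of $g$ lies above some $q_{y\res\beta}$. Generic filters are maximal, so $g=g_y$.

The trees in $\tr(k^+)$ have, taken together, the same branches as those in $\tr(g)\cup\tr(k')$. Indeed, each of the latter trees is contained in one of the former. Conversely, let $x$ be a branch of the $\zeta$-th tree of $k^+$. If some frame in $G_\BB$ of height $\alpha$ has $x\res\alpha\in t^{p'}_\eta$ with $\pi(\eta)=\zeta$, then $x$ is a branch of the $\eta$-th tree of $k'$, by $(\ddagger)$. Otherwise $x$ is a branch of the tree of $g$ which is assigned to $\zeta$.

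Hence $(W[G_\BB],\cU\cup\tr(g)\cup\tr(k'))$ is a base. By Claim 2.11 and Lemma 2.7$(a)$, so is $(W[g][k'],\cU\cup\tr(g)\cup\tr(k'))$. By Lemma 2.7$(b)$, so is $(W[g],\cU\cup\tr(g))$. Lemma 2.8 is proved.\hfill$\Box$

\begin{lemma} In $V^*$, let $X\subseteq\kk$ be $A$-definable.

$(a)$ If $\theta=2$, then $\PSP(X)$ holds.

$(b)$ If $\theta$ is infinite and $2\le d<\theta$, then $\ODD^d(X)$ holds.
\end{lemma}

\begin{proof} Let $X=\{x:\varphi(x,z,A)\}$, where $z$ is a $\kappa$-sequence of ordinals.

$(b)$ Let $H$ be a box-open $d$-dihypergraph on $X$. Let $E$ be the set of sequences of nodes $\langle u_i:i<d\rangle$ with $\prod_i(N_{u_i}\cap X)\subseteq H$. Since $d<\kappa$, we have $|E|\le\kappa$. So there is a base $(W,\cU)$ with $z,E\in W$. Call a tree $U$ \emph{free} if $E\cap{}^dU=\emptyset$. In that case $[U]\cap X$ is independent. In $V^*$ there are only $\kappa$ many subtrees of ${}^{<\kappa}\kappa$ from $W$. So we may assume that some $x\in X$ is not a branch of any free tree in $W$.

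By Lemma 2.7$(c)$ and $(d)$, there are $\mu$, an $\MM_\mu$-name $\dot x\in W$ and a condition $q^*$ which forces the following over $W$, where $\dot g$ names the generic filter:
\begin{itemize}
\item[(1)] $\dot x\in\kk$ is not a branch of any free tree in $W$;
\item[(2)] $\MM$ forces $\varphi(\dot x,z,\dot A_{\cU\cup\tr(\dot g)})$.
\end{itemize}
Let $\cD$ be the set of $\langle q_i:i<d\rangle$ such that, for some $\langle u_i:i<d\rangle\in E$, each $q_i$ forces $u_i\subseteq\dot x$. Let $q\le q^*$ be flat. By (1), the tree of nodes which some extension of $q$ forces to be initial segments of $\dot x$ is not free. So some member of $\cD$ consists of extensions of $q$, and we may make them flat of a common greater height. As $d<\theta$ and $\theta$ is regular, $\cI$ is closed under unions of $d$ sets. Thus $(\dagger)$ holds.

Apply Lemma 2.8 and let $F(y)=\dot x[g_y]$. Since $(W[g_y],\cU\cup\tr(g_y))$ is a base, (2) gives $F(y)\in X$. Each proper initial segment of $F(y)$ is decided by some $q_{y\res\beta}$, so $F$ is continuous. If $y_i\in N_{s^\frown i}$ for $i<d$, then $\langle F(y_i):i<d\rangle\in H$, because $\langle q_{s^\frown i}:i<d\rangle\in\cD$.

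$(a)$ Take a base with $z\in W$. If $X\subseteq W$, then $|X|\le\kappa$. Otherwise find $\dot x$ and $q^*$ as before, with (1) replaced by $\dot x\in\kk\setminus W$. Let $\cD$ be the set of pairs of conditions which decide incompatible initial segments of $\dot x$.

Given a flat $q\le q^*$, let $q_i'$, for $i<2$, be obtained by appending $i$ to every top node of every block of $q$. As $\dot x$ is forced to be new, there are $q_i\le q_i'$ with $\langle q_0,q_1\rangle\in\cD$. We take them flat of a common height. For $\xi\in\dom q$, the trees $t^{q_0}_\xi$ and $t^{q_1}_\xi$ are disjoint above level $\hgt(q)$. In their union each node of that level has the successor set $\{0,1\}\in\cI$. So $(\dagger)$ holds, and $F(y)=\dot x[g_y]$ is a continuous injection into $X$.
\end{proof}

Lemmas 2.2, 2.3, 2.5 and 2.12 give Theorem 1.3$(a)$ and $(b)$.

\section{Proof of Theorem 1.3$(c)$}

Now let $\kappa>\omega$ and $\theta=1$. Each $T_\xi$ has a single branch $x_\xi$, and $A=\{x_\xi:\xi<\lambda\}$. By Lemma 2.3, $A$ is analytic. By Lemma 2.4, $|A|>\kappa$ and there is no continuous injection from ${}^\kappa2$ into $A$. So only the following remains.

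\begin{lemma} In $V^*$, $\PSP([S])$ holds for every tree $S\subseteq{}^{<\kappa}\kappa$.
\end{lemma}

\begin{proof} Choose $\gamma<\lambda$ with $S\in W=V[R][G\cap\MM_\gamma]$. If $[S]\subseteq W$, then $|[S]|\le\kappa$. So let $z\in[S]\setminus W$.

Replacing each block by its unique top node is a projection from $\QQ_{\lambda\setminus\gamma}$ to the product of copies of ${}^{<\kappa}\kappa$ with supports of size $<\kappa$, since blocks can be prolonged arbitrarily. Let $W'$ be the extension of $W$ by $\langle x_\xi:\gamma\le\xi<\lambda\rangle$ and the rest of the collapse. Then $W'$ is an extension of $W$ by a $\kappa$-closed poset, and $V^*$ is an extension of $W'$ by
\[\QQ'=\{p\in\QQ_{\lambda\setminus\gamma}:\text{the top node of }p(\xi)\text{ lies on }x_\xi\text{ for all }\xi\in\dom p\}.\]

\begin{claim} In $V^*$, $\QQ'$ has a dense $\kappa$-closed subset.
\end{claim}

\begin{proof} Take the flat $p\in\QQ'$ with $\hgt(p)\in C_\xi$ for all $\xi\in\dom p$. They are dense, since fewer than $\kappa$ clubs have unbounded intersection. Suppose that the heights of a descending sequence of them have an unattained supremum $\delta<\kappa$. Then $\delta$ is a limit point of each relevant $C_\xi$, so $R_\delta\ne x_\xi\res\delta$. By $(*)$ the limit is a condition, and it belongs to our set. If the heights are eventually constant, take the union of a tail.
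\end{proof}

Let $M=W$ if $z\in W'$, and $M=W'$ otherwise. In both cases there are a poset $\CC\in M$, a name $\dot z$, and a condition which forces $\dot z\in[S]\setminus M$, such that $\CC$ has a dense $\kappa$-closed subset in $V^*$.

Work in $V^*$, below that condition and inside that subset. Recursively choose conditions $p_s$, for $s\in{}^{<\kappa}2$, descending along branches, such that $p_{s^\frown0}$ and $p_{s^\frown1}$ decide incompatible initial segments of $\dot z$, both longer than $s$. Let $F(y)$ be the union of the segments decided along $y$. These segments lie in $S$, so $F$ is a continuous injection from ${}^\kappa2$ into $[S]$.
\end{proof}

\section{Proof of Corollary 1.4}

Assume that there is an inaccessible cardinal. After forcing CH, Theorem 1.3 with $\kappa=\omega_1$ gives models of $(c)$, $(d)$ and, with $\theta=\omega$, of $(e)$.

For $(b)$, apply Theorem 1.3$(a)$ with $\kappa=\omega$. Let $N$ be the class of hereditarily $A$-definable sets of the extension. As in [11], $N$ is a model of ZF which is closed under $\omega$-sequences, and so satisfies DC. It contains $A$ and all reals. Witnesses to $\PSP$ are coded by reals, so in $N$ every set of reals satisfies $\PSP$. The graph of Lemma 2.5 is in $N$, and either alternative of $\OGD$ for it in $N$ would also hold in $V^*$. So $\OGD(A)$ fails in $N$.

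The converses rest on known results. By Specker [12], $(b)$ implies that $\omega_1$ is inaccessible in $L$. Each of $(c)$--$(e)$ implies CH and $\PSP$ for closed subsets of ${}^{\omega_1}\omega_1$. If $F:{}^{\omega_1}2\to[S]$ is a continuous injection, then a splitting construction of length $\omega$ gives $2^{\aleph_0}$ values of $F$ which already differ below one countable level of $S$. So there is no Kurepa tree, and $\omega_2$ is inaccessible in $L$ by Solovay's theorem (see [5, Lemma 3.1]).\hfill$\Box$

\section{Open problems}

The proof of Lemma 2.12$(b)$ needs $\cI$ to be closed under unions of $d$ sets. It therefore says nothing about the first two questions.

\begin{question} Let $\kappa>\omega$. Does $\OGD$ for closed sets imply $\ODD^3$ for closed sets?
\end{question}

\begin{question} Let $\theta<\kappa$ be singular. If $\ODD^d$ holds for closed sets for all $2\le d<\theta$, does $\ODD^\theta$ hold for closed sets?
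\end{question}

For $\kappa=\omega$ there is no analogue of Lemma 2.3, and we have used $A$ as a parameter.

\begin{question} Does $\PSP$ for all projective sets of reals imply $\OGD$ for all projective sets of reals?
\end{question}

\end{document}
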